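# Zariski's dimension bound on toric surfaces from Riemann's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyomkin proved that Zariski's bound for the dimension of a family of curves of given genus, with tangency conditions, holds on toric surfaces in every characteristic. His proof uses stable reduction and tropical geometry. We give a short elementary proof. If the family were too large, Riemann's inequality would give a rational function on its generic member that violates a reciprocity law. We prove the reciprocity law in full.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Let $S$ be a complete normal toric surface over $k$, with torus $T=\operatorname{Spec}k[x^{\pm1},y^{\pm1}]$ and boundary $E=S\setminus T$. Let $\mathcal L$ be a line bundle on $S$.

**Theorem 1.** *Let $\Omega\subset E(k)$ be a finite set containing no $T$-fixed point, and let $b\ge1$ be an integer. Let $V\subset|\mathcal L|$ be an irreducible subvariety whose general member $C$ is an integral curve of geometric genus $g$, not contained in $E$. Suppose that the normalization of $C$ has at most $b$ points over $E\setminus\Omega$. Then*
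$$\dim V\le g+b-1 .$$

This contains the main theorem of [Ty13], namely Theorem 1.2(1) for toric pairs $(S,E)$. There $V$ has positive dimension, $\Omega$ is the set of assigned contact points, and $|\beta|$ is the number of unassigned ones. Since $K_S+E\sim0$, taking $b=|\beta|$ gives
$$\dim V\le -C\cdot(K_S+E)+|\beta|+p_g(C)-1 .$$
The statement in [Ty13] also assumes that $\Omega$ is general, that $|\beta|>1$, and that $C$ lies in the smooth locus of $S$. We do not need these assumptions. When $C$ does lie in the smooth locus, taking $\Omega=\emptyset$ and $b=E\cdot C$ gives the familiar form $\dim V\le -K_S\cdot C+g-1$.

### Previous results

In characteristic zero the bound is due to Zariski [Za] for the plane. Versions with tangency conditions, and for other rational surfaces, are due to Harris [Ha], Caporaso–Harris [CH] and Vakil [Va]. These proofs are infinitesimal. They break down in characteristic $p$, where normalizing the members of a family simultaneously can require an inseparable base change.

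To my knowledge, the only earlier proof in arbitrary characteristic is Tyomkin's [Ty13]. The solution of the Severi problem in arbitrary characteristic quotes it for the upper bound [CHT, Proposition 2.7]. That proof has four ingredients:

1. stable reduction over a valued field;
2. the construction of a parameterized tropical curve from the stable model [Ty12];
3. finiteness of the set of combinatorial types of such tropical curves;
4. a dimension count for their deformations, following Mikhalkin [Mik].

### What is new

The contribution of this paper is the proof. It uses none of these four ingredients and no deformation theory, and it is the same in all characteristics. Apart from basic facts about curves and generic points, it uses only two textbook results:

* **Riemann's inequality:** $h^0(A)\ge\deg A+1-g$ for a divisor $A$ on a smooth projective curve of genus $g$.
* **Extension of valuations:** a valuation of a field extends to any larger field, possibly with a larger value group.

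The idea is to replace the form $d\log x\wedge d\log y$ by the bivector $v(x)\wedge v(y)$, where $v$ is a valuation of large rank. Inseparability is then harmless: although $d\log(a^p)=0$, we have $v(a^p)=p\,v(a)$. If $\dim V\ge g+b$, the generic member passes through $g+b$ points with algebraically independent coordinates. Riemann's inequality gives a function whose poles are among these points. Reciprocity for this function writes a sum of $m$ independent decomposable bivectors as a sum of fewer than $m$ decomposable bivectors, which is impossible.

The reciprocity law in §2 is a special case of Suslin's [Su]. Our proof of it adapts the induction on degree of Milnor [Mil] and Bass–Tate [BT], which is known to simplify when torsion is ignored (see [Ru, §2]). No $K$-theory is needed to read it. The rank argument in §3 is modelled on Mumford's theorem on zero-cycles [Mu] and on Bloch's treatment of it by generic points [Bl]. Using a valuation to express that points are in general position is an idea from [Mik, Ty13].

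## 2. A reciprocity law

A *symbol* on a field $K$ is a map $\sigma$ from $K^*\times K^*$ to a $\mathbb Q$-vector space that is a homomorphism in each variable and satisfies
$$\sigma(a,a)=0,\qquad \sigma(a,1-a)=0\quad(a\neq0,1).$$
A symbol is antisymmetric. It also ignores the signs of its arguments, because $2\sigma(-1,a)=0$.

Let $K$ be algebraically closed, with a symbol $\sigma$. Let $X$ be a smooth connected projective curve over $K$, and let $\pi$ be a uniformizer at a point $P\in X$. The *leading coefficient* of $f\in K(X)^*$ is $f^\circ=(f\pi^{-\operatorname{ord}_Pf})(P)\in K^*$. Put
$$
\langle f_1,f_2,f_3\rangle_P=\operatorname{ord}_P(f_1)\,\sigma(f_2^\circ,f_3^\circ)+\operatorname{ord}_P(f_2)\,\sigma(f_3^\circ,f_1^\circ)+\operatorname{ord}_P(f_3)\,\sigma(f_1^\circ,f_2^\circ).\tag{1}
$$
This bracket is alternating and trilinear, meaning a homomorphism in each variable. It has three properties.

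**(a)** If $f_2,f_3$ are units at $P$, then $\langle f_1,f_2,f_3\rangle_P=\operatorname{ord}_P(f_1)\,\sigma(f_2(P),f_3(P))$.

**(b)** If some $f_i$ takes the value $1$ at $P$, then $\langle f_1,f_2,f_3\rangle_P=0$.

**(c)** $\langle f,h,1-h\rangle_P=0$ whenever $h\ne0,1$.

Properties (a) and (b) are immediate from (1). For (c), use (a) if $h(P)\notin\{0,1,\infty\}$ and use (b) if $h(P)\in\{0,1\}$. If $h(P)=\infty$, write $1-h=-h(1-h^{-1})$. The bracket then equals $\langle f,h,1-h^{-1}\rangle_P$, which vanishes by (b).

The group $K(X)^*$ is generated by $\pi$ and the units at $P$, so only one alternating trilinear map satisfies (a). Hence the bracket does not depend on $\pi$. Define the finite sum
$$R_X(f_1,f_2,f_3)=\sum_{P\in X}\langle f_1,f_2,f_3\rangle_P .$$

Let $Y\to X$ be a finite map of such curves, and let $Q\in Y$ lie over $P$ with ramification index $e_Q$. The same uniqueness shows that, on $K(X)^*$, the bracket at $Q$ is $e_Q$ times the bracket at $P$. We have $\sum_{Q\mapsto P}e_Q=[K(Y):K(X)]$, whether or not the map is separable. Therefore
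$$R_Y=[K(Y):K(X)]\,R_X\quad\text{on }K(X)^*.\tag{2}$$

**Lemma 2.** *For every algebraically closed field and every symbol on it, $R_{\mathbb P^1}=0$.*

*Proof.* Let $z$ be the coordinate, and write $R=R_{\mathbb P^1}$. Since $R$ is trilinear and alternating, we may assume that each $f_i$ is a constant or a factor $z-a_i$, with the $a_i$ distinct.

For three constants, every bracket is zero. For $(z-a_1,\lambda,\mu)$, the points $a_1$ and $\infty$ contribute $\sigma(\lambda,\mu)$ and $-\sigma(\lambda,\mu)$.

In the remaining cases $\infty$ contributes nothing, because at least two leading coefficients with respect to $1/z$ equal $1$. Thus
$$R(z-a_1,z-a_2,\lambda)=\sigma(a_1-a_2,\lambda)+\sigma(\lambda,a_2-a_1)=0,$$
and
$$
\begin{aligned}
R(z-a_1,z-a_2,z-a_3)&=\sigma(a_1-a_2,a_1-a_3)+\sigma(a_2-a_3,a_2-a_1)+\sigma(a_3-a_1,a_3-a_2)\\
&=\sigma\Big(\frac{a_1-a_2}{a_3-a_2},\ \frac{a_3-a_1}{a_3-a_2}\Big).
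\end{aligned}
$$
The last expression vanishes because its two arguments add up to $1$. ∎

**Lemma 3 (reciprocity).** *If $x,y,u\in K(X)^*$ and $K(X)=K(x,y)$, then $R_X(x,y,u)=0$.*

*Proof.* By symmetry we may assume that $x$ is nonconstant. Let $F=K(x)$, and let $\overline F$ be an algebraic closure of $F$ containing $K(X)$. Given $f,h\in\overline F^{\,*}$, choose a finite extension $K(Y)\subset\overline F$ of $F$ containing them, with $Y$ a smooth projective curve. Put
$$\tau(f,h)=\frac{R_Y(x,f,h)}{[K(Y):F]}.$$
By (2), this does not depend on $Y$. By (c), it is a symbol on $\overline F$. It is invariant under $\operatorname{Aut}(\overline F/F)$, since such automorphisms induce isomorphisms of curves over $K$ that preserve $x$.

We claim that $\tau$ vanishes on $F(\theta)^*\times F(\theta)^*$ for every $\theta\in\overline F$. Taking $\theta=y$ then proves the lemma.

We use induction on $d=[F(\theta):F]$. The case $d=1$ is Lemma 2. Let $d>1$, and let $H\in F[z]$ be the minimal polynomial of $\theta$. Any two elements of $F(\theta)^*$ can be written as $G_1(\theta),G_2(\theta)$, with $G_1,G_2\in F[z]$ nonzero of degree less than $d$. Apply Lemma 2 to the field $\overline F$, the symbol $\tau$, and the triple $(H,G_1,G_2)$. Only the following points can contribute.

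* A root $c$ of $G_1G_2$ has degree less than $d$ over $F$. The leading coefficients with respect to $z-c$ lie in $F(c)$, so $c$ contributes $0$ by induction.
* At $\infty$, the leading coefficients with respect to $1/z$ lie in $F$, so $\infty$ contributes $0$.
* The $d$ roots of $H$, counted with multiplicity, are conjugate to $\theta$. By (a) and the invariance of $\tau$, they contribute $d\,\tau(G_1(\theta),G_2(\theta))$ in total.

Hence $d\,\tau(G_1(\theta),G_2(\theta))=0$. Since $\tau$ takes values in a $\mathbb Q$-vector space, the claim follows. ∎

## 3. Curves through independent points

**Proposition 4.** *Let $k\subset K$ be algebraically closed fields. Let $X$ be a smooth connected projective curve of genus $g$ over $K$, with $K(X)=K(x,y)$ and $x,y\ne0$. Let $D$ be the set of zeros and poles of $x$ and $y$, and let $B\subset D$ be nonempty. Assume:*

1. *At each point of $D\setminus B$, there is a uniformizer for which $x^\circ,y^\circ\in k^*$.*
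2. *There are points $P_1,\dots,P_n\in X\setminus D$ whose $2n$ coordinates $x_i=x(P_i)$, $y_i=y(P_i)$ are algebraically independent over $k$.*

*Then $n\le g+|B|-1$.*

*Proof.* Suppose that $n\ge g+|B|$. By symmetry we may assume that $x$ is nonconstant.

*The symbol.* Send each nonzero polynomial in $k[x_1,y_1,\dots,x_n,y_n]$ to its lexicographically smallest exponent vector in $\mathbb Z^{2n}$. This defines a valuation of the fraction field. Extend it to a valuation $v$ of $K$, and let $\Gamma$ be the value group tensored with $\mathbb Q$. Then $v(k^*)=0$, and the $2n$ vectors $v(x_i),v(y_i)\in\Gamma$ are linearly independent. Put
$$\sigma(a,a')=v(a)\wedge v(a')\in{\textstyle\bigwedge^2_{\mathbb Q}}\,\Gamma .$$
This is a symbol on $K$, because two of the three values $0$, $v(a)$, $v(1-a)$ always coincide. It vanishes if either argument lies in $k^*$.

*The function.* The divisor $\sum_iP_i-\sum_{P\in B}P$ has degree at least $g$. By Riemann's inequality, there is a function $w\neq0$ that vanishes on $B$ and whose poles are simple and lie among the $P_i$. It is nonconstant because $B\neq\emptyset$. Renumber the points so that its poles are $P_1,\dots,P_m$, where $m\ge1$.

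Infinitely many points $Q\in X$ satisfy $x(Q)\in k^*$. Choose one, $Q_1$, that lies outside $D$ and is neither a zero nor a pole of $w$. Set
$$u=1-\frac{w}{w(Q_1)}.$$
Then $u$ has the same $m$ simple poles as $w$, equals $1$ on $B$, and vanishes at $Q_1$. List its zeros outside $D$, with multiplicity, as $Q_1,\dots,Q_r$. We have $r\le m$.

*The contradiction.* By Lemma 3, $\sum_P\langle u,x,y\rangle_P=0$. The points of $B$ contribute $0$ by (b). The points of $D\setminus B$ contribute $0$ by assumption 1, since each term of (1) has $x^\circ$ or $y^\circ$ as an argument of $\sigma$. Evaluating the other contributions by (a) gives
$$\sum_{i=1}^m v(x_i)\wedge v(y_i)=\sum_{j=1}^r v(x(Q_j))\wedge v(y(Q_j)).$$
The term $j=1$ vanishes because $x(Q_1)\in k^*$. So the right side is a sum of fewer than $m$ decomposable bivectors, and its $m$-th exterior power is zero. But the $m$-th exterior power of the left side is
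$$m!\;v(x_1)\wedge v(y_1)\wedge\dots\wedge v(x_m)\wedge v(y_m),$$
which is nonzero in $\bigwedge^{2m}_{\mathbb Q}\Gamma$. ∎

## 4. Proof of Theorem 1

Let $n=\dim V$, and let $K$ be an algebraically closed field of infinite transcendence degree over $k(V)$. Let $C_K\subset S_K$ be the generic member of $V$, and let $X$ be its normalization.

The hypotheses pass from the general member to the generic member by the usual spreading out. The curve $C_K$ is integral, since geometric integrality of fibres is a constructible condition, and it meets $T_K$. The curve $X$, its map to $S$ and its points over $E$ are defined over a finite extension of $k(V)$, possibly inseparable. They therefore extend to a smooth family of pointed curves over a variety dominating $V$. After shrinking that variety, the fibres are the normalizations of the corresponding members of $V$, and the points over $E\setminus\Omega$ stay distinct and stay over $E\setminus\Omega$. Hence $X$ has genus $g$ and at most $b$ points over $E\setminus\Omega$.

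We have $K(X)=K(x,y)$, and the nonempty set $D$ of zeros and poles of $x$ and $y$ is the preimage of $E$. Let $B$ be the preimage of $E\setminus\Omega$. If that is empty, let $B$ consist of any one point of $D$. In either case $1\le|B|\le b$. It remains to check the two assumptions of Proposition 4.

*Assumption 1.* A point $P\in D\setminus B$ maps to some $\omega\in\Omega$, which lies in a one-dimensional orbit. The union of this orbit with $T$ is $\operatorname{Spec}k[s,t^{\pm1}]$, where $s,t$ form a basis of the character group. Then $t(P)=t(\omega)\in k^*$. Since $\operatorname{ord}_Ps>0$ and $K$ is algebraically closed, we can rescale the uniformizer so that $s^\circ=1$. As $x$ and $y$ are Laurent monomials in $s$ and $t$, we get $x^\circ,y^\circ\in k^*$.

*Assumption 2.* Trivializing $\mathcal L$ on $T$ identifies its sections with Laurent polynomials. Thus $C_K\cap T_K$ is defined by an irreducible Laurent polynomial $\Phi$. Scale $\Phi$ so that one coefficient is $1$. Its coefficients then generate $k(V)$ over $k$.

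We may assume that $x$ is nonconstant on $X$. Choose $P_1,\dots,P_n\in X\setminus D$ so that the $x_i=x(P_i)$ are algebraically independent over $k(V)$. Put $y_i=y(P_i)$, and let $k_i$ be the algebraic closure of $k(x_1,y_1,\dots,x_i,y_i)$ in $K$. Each $y_i$ is algebraic over $k(V)(x_i)$, so $x_{i+1}$ is transcendental over the compositum $k(V)k_i$.

Suppose that for some $0\le i<n$ the pair $x_{i+1},y_{i+1}$ is algebraically dependent over $k_i$. Then the point $(x_{i+1},y_{i+1})$ lies on an irreducible curve $Z\subset T_K$ defined over $k_i$. The intersection $Z\cap C_K$ is defined over $k(V)k_i$ and contains a point transcendental over that field, so it is infinite. Hence $Z=C_K\cap T_K$, and the coefficients of $\Phi$ lie in $k_i$. It follows that $k_i\supset k(V)(x_1,\dots,x_i)$. Comparing transcendence degrees over $k$ gives $2i\ge n+i$, contrary to $i<n$. So $x_1,y_1,\dots,x_n,y_n$ are algebraically independent over $k$.

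Proposition 4 now gives $\dim V=n\le g+|B|-1\le g+b-1$. ∎

## References

[BT] H. Bass and J. Tate, *The Milnor ring of a global field*, in Algebraic K-theory II, Lecture Notes in Math. 342, Springer, 1973, 349–446.

[Bl] S. Bloch, *Lectures on algebraic cycles*, Duke Univ. Math. Series IV, 1980.

[CH] L. Caporaso and J. Harris, *Counting plane curves of any genus*, Invent. Math. 131 (1998), 345–392.

[CHT] K. Christ, X. He and I. Tyomkin, *On the Severi problem in arbitrary characteristic*, Publ. Math. IHÉS 137 (2023), 1–45.

[Ha] J. Harris, *On the Severi problem*, Invent. Math. 84 (1986), 445–461.

[Mik] G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005), 313–377.

[Mil] J. Milnor, *Algebraic K-theory and quadratic forms*, Invent. Math. 9 (1970), 318–344.

[Mu] D. Mumford, *Rational equivalence of 0-cycles on surfaces*, J. Math. Kyoto Univ. 9 (1969), 195–204.

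[Ru] D. Rudenko, *The strong Suslin reciprocity law*, Compos. Math. 157 (2021); arXiv:1511.00520.

[Su] A. A. Suslin, *Reciprocity laws and the stable rank of polynomial rings*, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 1394–1429.

[Ty12] I. Tyomkin, *Tropical geometry and correspondence theorems via toric stacks*, Math. Ann. 353 (2012), 945–995.

[Ty13] I. Tyomkin, *On Zariski's theorem in positive characteristic*, J. Eur. Math. Soc. 15 (2013), 1783–1803; arXiv:1103.3180.

[Va] R. Vakil, *Counting curves on rational surfaces*, Manuscripta Math. 102 (2000), 53–84.

[Za] O. Zariski, *Dimension-theoretic characterization of maximal irreducible algebraic systems of plane nodal curves of a given order $n$ and with a given number $d$ of nodes*, Amer. J. Math. 104 (1982), 209–226.
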